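\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Free boundary minimal disks]{Free boundary minimal disks in $\CP^n$ and $\CH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The uniqueness theorem of Nitsche and Fraser--Schoen is shown to fail in the non-flat complex space forms, which answers a question of Madnick. Infinitely many explicit branched free boundary minimal disks, none of them totally geodesic, are constructed in every geodesic ball of $\CP^n$ and $\CH^n$, $n\geq 2$. With holomorphic sectional curvature $\pm4$, some of them are smoothly embedded as soon as the radius exceeds $\pi/4$ in $\CP^n$ or $\log(1+\sqrt2)$ in $\CH^n$. These examples, the totally geodesic disks and their branched coverings are proved to be the only free boundary minimal disks whose K\"ahler angle is constant along the boundary. For any other disk, the derivative of that angle along the boundary would change sign at least six times.
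\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces of a ball which meet its boundary orthogonally (free boundary minimal surfaces) are the critical points of the area among surfaces whose boundary can move on the sphere. The first problem about them is to find those of the simplest topological type. In 1985, Nitsche \cite{N} used the Hopf differential to prove that a free boundary minimal disk of a ball of $\R^3$ is an equatorial disk. The theorem was carried over to the geodesic balls of $\mathbb{S}^3$ and $\mathbb{H}^3$ by Souam \cite{S} (see also \cite{RS}).

In higher codimension the Hopf differential takes values in the normal bundle, but its square is a scalar quartic differential. With it, Fraser and Schoen \cite{FS} proved in 2015 that \emph{a branched free boundary minimal disk of a geodesic ball of a space of constant curvature, of any dimension, is totally geodesic}. Two properties of the ambient space are behind these results. The Codazzi equation has no curvature term, so the differential is holomorphic. The geodesic spheres are umbilical, so the differential is real along the boundary.

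Both properties are lost in the complex projective space $\CP^n$ and in the complex hyperbolic space $\CH^n$. In 2020, Madnick \cite{M} asked whether a uniqueness statement like that of Fraser and Schoen holds in complex space forms. He studied the free boundary minimal surfaces, of any genus, with K\"ahler angle $\pi/2$ at every point, and he proved that they are totally geodesic when $n=2$ and superminimal for every $n$. Rigidity results for Lagrangian surfaces of the ball of $\C^2$ with Legendrian boundary are due to Li, Wang and Weng \cite{LWW} and to Luo and Sun \cite{LS}. All these theorems prescribe the K\"ahler angle on the whole surface.

In this paper we answer the question in the negative, and we classify the counterexamples under a condition which involves only the boundary curve.

In section 2 we associate a free boundary minimal disk $\Psi_{a,b}$ of the ball of radius $r$ to each rational number $a/b$ of an open interval around $1$, which depends on $r$ (Proposition~\ref{prop:examples}). These disks are injective and they have at most one branch point. Only $\Psi_{1,1}$ is totally geodesic, and the disks $\Psi_{a,1}$ are smoothly embedded.

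In section 3 we study two Hopf differentials along the boundary. One is the holomorphic cubic differential of \cite{CW,EW}, which was brought into the free boundary problem in \cite{M}. The other is the quartic differential of \cite{FS}, which is holomorphic when the cubic one vanishes. The key fact (Lemma~\ref{lm:boundary}) is that the real part of the first and the imaginary part of the second are both multiples of the derivative of the K\"ahler function along the boundary. When this function is constant there, Hopf's argument can be applied to the two differentials, one after the other.

Section 4 contains the classification results. Theorem~\ref{tm:vanishing} says that a free boundary minimal surface of any topological type on which both differentials vanish is a branched covering of a complex equatorial disk or of some $\Psi_{a,b}$. Theorem~\ref{tm:disks} gives the same conclusion for a disk whose K\"ahler function is constant along the boundary or, more generally, has there a derivative with at most four changes of sign. We deduce the exact range of radii in which immersed counterexamples of this kind exist (Corollary~\ref{cor:answer}). We also deduce that, in every dimension, a free boundary minimal disk with Legendrian boundary is totally geodesic (Corollary~\ref{cor:legendrian}). Finally, Corollary~\ref{cor:rank-one} shows that the theorem of Fraser and Schoen characterizes the spaces of constant curvature among the symmetric spaces of rank one.

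We do not know whether there are free boundary minimal disks other than those of Theorem~\ref{tm:disks}. In particular, for the small balls in which all our counterexamples have a branch point, we do not decide whether an unbranched one exists.

\section{Preliminaries and new examples}

Let $M^n(\epsilon)$, $n\geq 2$, be $\CP^n$ when $\epsilon=1$ and $\CH^n$ when $\epsilon=-1$, with the metric $\langle\,,\rangle$ of holomorphic sectional curvature $4\epsilon$ and the complex structure $J$. Its curvature tensor is
\begin{equation}\label{eq:curvature}
\begin{split}
\bar R(X,Y)Z=\epsilon\bigl\{&\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle JY,Z\rangle JX\\
&-\langle JX,Z\rangle JY+2\langle X,JY\rangle JZ\bigr\}.
\end{split}
\end{equation}
We fix a point $o$ and we work in affine coordinates centered at $o$. So we write $(X,Y)=\sum_jX_j\bar Y_j$ for $X,Y\in\C^n$, and we consider the open set of $\C^n$ where $\rho(w)=1+\epsilon(w,w)$ is positive. There $J$ is the multiplication by $i$, and the metric and its Levi-Civita connection are
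\begin{equation}\label{eq:connection}
\begin{aligned}
\langle X,Y\rangle&=\Re\left(\frac{(X,Y)}{\rho}-\epsilon\frac{(X,w)(w,Y)}{\rho^2}\right),\\
\bar\nabla_XY&=D_XY-\frac{\epsilon}{\rho}\bigl((X,w)Y+(Y,w)X\bigr),
\end{aligned}
\end{equation}
where $D$ is the flat connection. The group $\mathrm{U}(n)$ acts by holomorphic isometries fixing $o$.

The closed geodesic ball of center $o$ and radius $r$, with $r<\pi/2$ if $\epsilon=1$, is $B=\{w\,|\,(w,w)\leq t^2\}$. Here $t=\tan r$ if $\epsilon=1$ and $t=\tanh r$ if $\epsilon=-1$. We put
\[
\rho_0=1+\epsilon t^2,\qquad
\Lambda=\rho_0^{\,\epsilon}=
\begin{cases}
1/\cos^2r&\text{if }\epsilon=1,\\
\cosh^2r&\text{if }\epsilon=-1.
\end{cases}
\]
The outer unit normal of $\partial B$ is $N=(\rho_0/t)\,w$. By \eqref{eq:connection}, every vector $X$ tangent to $\partial B$ satisfies
\begin{equation}\label{eq:sphere}
(X,w)=it\rho_0\langle X,JN\rangle,\qquad
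\bar\nabla_XN=\frac1t\,X-\epsilon t\langle X,JN\rangle JN.
\end{equation}

\begin{definition}
Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary. A \emph{free boundary minimal surface} of $B$ is a smooth, weakly conformal and harmonic map $\Phi:\Sigma\rightarrow B$ with $\Phi^{-1}(\partial B)=\partial\Sigma$, whose outer normal derivative at each point of $\partial\Sigma$ is a positive multiple of $N$. We call it a \emph{free boundary minimal disk} when $\Sigma$ is the closure of the unit disk $\D\subset\C$.
\end{definition}

As in \cite{FS}, interior branch points are allowed. Outside them we denote by $\sigma$ the second fundamental form of $\Phi$, and by $C=\langle Je_1,e_2\rangle$ its \emph{K\"ahler function}, where $\{e_1,e_2\}$ is an oriented orthonormal tangent frame. This is the cosine of the K\"ahler angle. The normal components of $Je_1$ and $Je_2$ are
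\[
\xi_1=Je_1-Ce_2,\qquad \xi_2=Je_2+Ce_1,
\]
and they satisfy $\langle\xi_1,\xi_2\rangle=0$ and $|\xi_1|^2=|\xi_2|^2=1-C^2$.

Along $\partial\Sigma$ we always take $e_1=N$. Then $e_2$ is the unit tangent of the boundary curve and $C=\langle JN,e_2\rangle$. So $C$ is constant along the boundary when this curve makes a constant angle with the Hopf circles of $\partial B$, and $C$ vanishes there when the curve is \emph{Legendrian}. From \eqref{eq:sphere},
\begin{equation}\label{eq:sigma12}
\sigma(e_1,e_2)=-\epsilon tC\,\xi_1\qquad\text{on }\partial\Sigma.
\end{equation}

\begin{example}\label{ex:complex}
The \emph{complex equatorial disks}
\[
\Psi_+(z)=(tz,0,\dots,0),\qquad \Psi_-(z)=(t\bar z,0,\dots,0)
\]
are totally geodesic free boundary minimal disks, with $C=1$ and $C=-1$ respectively.
\end{example}

\begin{example}\label{ex:new}
We say that a pair $(a,b)$ of coprime positive integers is \emph{admissible} if $\Lambda^{-1}<a/b<\Lambda$, that is, if
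\begin{equation}\label{eq:admissible}
\epsilon(a\rho_0-b)>0\quad\text{and}\quad\epsilon(b\rho_0-a)>0.
\end{equation}
For such a pair the numbers
\[
p=\frac{\sqrt{b\rho_0}-\sqrt a}{\sqrt{b\rho_0}+\sqrt a},\qquad
q=\frac{\sqrt{a\rho_0}-\sqrt b}{\sqrt{a\rho_0}+\sqrt b}
\]
satisfy $0<\epsilon p<1$ and $0<\epsilon q<1$. We define $\Psi_{a,b}=(\psi_1,\psi_2,0,\dots,0)$ on a neighborhood of $\Db$ by
\begin{equation}\label{eq:examples}
\begin{aligned}
\psi_1(z)&=\sqrt{\frac{\epsilon q(a+b)}{b}}\;\frac{1+p|z|^{2b}}{1-pq|z|^{2a+2b}}\;z^a,\\
\psi_2(z)&=\sqrt{\frac{\epsilon p(a+b)}{a}}\;\frac{1+q|z|^{2a}}{1-pq|z|^{2a+2b}}\;\bar z^{\,b}.
\end{aligned}
\end{equation}
For instance, when $\Lambda=8$ and $n=2$, the map $\Psi_{2,1}$ is
\begin{align*}
z&\mapsto\frac{1}{5-|z|^6}\Bigl(\sqrt5\,(3+|z|^2)z^2,\ \tfrac{1}{\sqrt2}\,(5+3|z|^4)\bar z\Bigr)&&\text{in }\CP^2,\\
z&\mapsto\frac{1}{5-|z|^6}\Bigl((5-3|z|^2)z^2,\ \sqrt{\tfrac52}\,(3-|z|^4)\bar z\Bigr)&&\text{in }\CH^2.
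\end{align*}
\end{example}

The maps \eqref{eq:examples} come from the classical construction of harmonic maps out of holomorphic curves (see \cite{EW} for $\epsilon=1$ and \cite{EG} for $\epsilon=-1$), applied to a monomial curve. The point is that $p$ and $q$ can be chosen so that the surface meets a prescribed geodesic sphere orthogonally. The following proof does not use that construction.

\begin{proposition}\label{prop:examples}
For every admissible pair $(a,b)$, the map $\Psi_{a,b}$ is a free boundary minimal disk of $B$ with the following properties.
\begin{enumerate}[1.]
\item It is injective, and it has no branch points in $\Db\setminus\{0\}$. It is a smooth embedding if and only if $\min\{a,b\}=1$.
\item Its boundary has length $2\pi t\sqrt{ab/\rho_0}$, and along it
\[
C=\frac{\epsilon(a-b)\sqrt{\rho_0}}{t^2\sqrt{ab}}\in\,]-1,1[.
\]
\item $\Psi_{1,1}$ is totally geodesic and it has $C\equiv0$. If $a\neq b$, then $\Psi_{a,b}$ is not totally geodesic and its K\"ahler function is not constant on $\Db\setminus\{0\}$.
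\end{enumerate}
\end{proposition}

\begin{proof}
As $\Psi_{b,a}(z)$ is obtained from $\Psi_{a,b}(\bar z)$ by interchanging the first two coordinates, we may assume that $a\geq b$. We write $\Psi=\Psi_{a,b}$ and $z=e^{-x+iy}$ with $x\geq0$. In this proof $'$ stands for $d/dx$. The positive functions
\[
P(x)=\frac{1-pe^{-2bx}}{1+pe^{-2bx}},\qquad Q(x)=\frac{1-qe^{-2ax}}{1+qe^{-2ax}}
\]
are less than $1$ if $\epsilon=1$ and greater than $1$ if $\epsilon=-1$. They satisfy
\[
P'=b(1-P^2),\qquad Q'=a(1-Q^2),\qquad bP(0)=aQ(0)=\sqrt{ab/\rho_0}.
\]
With $S=P+Q$ we have $\psi_1=u(x)e^{iay}$ and $\psi_2=v(x)e^{-iby}$, where $u,v>0$ and
\begin{equation}\label{eq:uv}
\epsilon u^2=\frac{(a+b)(1-Q^2)}{bS^2},\qquad
\epsilon v^2=\frac{(a+b)(1-P^2)}{aS^2}.
\end{equation}
We introduce the functions
\[
G=\frac{aQ-bP}{a+b},\qquad F=\frac{(a+b)(1-G^2)}{S}.
\]
The first one solves the linear problem
\begin{equation}\label{eq:G}
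G'=a-b-(aQ+bP)G,\qquad G(0)=0,
\end{equation}
and so $G\geq0$. Moreover $G<1$. This is clear if $\epsilon=1$. If $\epsilon=-1$, then $aQ+bP\geq a+b$ and \eqref{eq:G} gives $G\leq(a-b)/(a+b)$. Hence $F>0$. From \eqref{eq:uv}, the value of $\rho$ along $\Psi$ is
\begin{equation}\label{eq:rho}
\rho=1+\epsilon(u^2+v^2)=\frac{(a+b)^2(1-G^2)}{abS^2}>0,
\end{equation}
so $\Psi$ takes values in $M^n(\epsilon)$.

Next we compute the derivatives of these functions. The definitions of $F$ and $G$ give
\[
P=\frac{a(1-G^2)}{F}-G,\qquad Q=\frac{b(1-G^2)}{F}+G,\qquad
\frac{S'}{S}=F-\frac{ab(1-G^2)}{F}.
\]
Let $m=\epsilon(au^2-bv^2)/\rho$. By \eqref{eq:uv} and \eqref{eq:rho} we have $m=G'/(1-G^2)$. Then \eqref{eq:uv}, \eqref{eq:G} and \eqref{eq:rho} yield
\begin{equation}\label{eq:system}
\begin{aligned}
u'&=-(F+aG)u,& v'&=-(F-bG)v,\\
G'&=(1-G^2)m,& F'&=ab(1+3G^2)-F^2-2(a-b)FG,\\
m&=a-b-\frac{2abG}{F},\quad&\frac{\rho'}{\rho}&=\frac{2ab(1+G^2)}{F}-2F-2(a-b)G.
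\end{aligned}
\end{equation}

As $(\Psi_x,\Psi)=\epsilon\rho'/2$ and $(\Psi_y,\Psi)=i\epsilon\rho m$, it follows from \eqref{eq:connection} that $\Psi$ is harmonic if and only if
\[
u''-a^2u-\frac{\rho'}{\rho}u'+2amu=0,\qquad
v''-b^2v-\frac{\rho'}{\rho}v'-2bmv=0.
\]
By \eqref{eq:system}, the first expression divided by $u$ is
\[
-F'+a(1+G^2)m+(F+aG)^2-a^2+\frac{\rho'}{\rho}(F+aG).
\]
When we substitute $F'$, $m$ and $\rho'/\rho$, all the terms containing $F$ cancel. What remains is
\[
ab(1-G^2)+a(a-b)(1-G^2)-a^2(1-G^2)=0.
\]
The second equation follows from the same computation, replacing $(a,b,G,m)$ by $(b,a,-G,-m)$. So $\Psi$ is harmonic, also at the origin by continuity. Hence $z^2\langle\Psi_z,\Psi_z\rangle$ is holomorphic, where the metric is extended complex bilinearly. This function is invariant under rotations, because $\Psi$ is equivariant, and it vanishes at the origin. Therefore it is zero, and $\Psi$ is weakly conformal.

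At $x=0$ we have $G=0$ and $S=(a+b)/\sqrt{ab\rho_0}$. So, by \eqref{eq:rho} and \eqref{eq:system},
\begin{equation}\label{eq:boundary-values}
\rho=\rho_0,\qquad m=a-b,\qquad -\Psi_x=\sqrt{ab\rho_0}\,\Psi\qquad\text{on }\partial\D.
\end{equation}
Thus $\Psi(\partial\D)\subset\partial B$ and the outer normal derivative is a positive multiple of $N$. If $\epsilon=1$, then $S$ is strictly increasing, and \eqref{eq:rho} gives $\rho<\rho_0$ on $\D$. If $\epsilon=-1$, the squared distance to $o$ is convex, and so its composition with $\Psi$ is a non-constant subharmonic function. In both cases $\Psi(\D)$ lies in the interior of $B$, and $\Psi$ is a free boundary minimal disk.

Now we prove (1). Since $F+aG>0$, we have $u'<0$. So there are no branch points outside the origin, and $\Psi(z)=\Psi(\hat z)$ implies $|z|=|\hat z|$. Then $z^a=\hat z^a$ and $z^b=\hat z^b$, and $z=\hat z$ because $a$ and $b$ are coprime. By \eqref{eq:examples}, the differential at the origin is non-zero if and only if $b=1$.

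By \eqref{eq:boundary-values} and the conformality, $\Psi_y$ has length $t\sqrt{ab/\rho_0}$ on $\partial\D$, and $(\Psi_y,\Psi)=i\epsilon\rho_0(a-b)$ there. With \eqref{eq:sphere} this gives the two formulae in (2). Moreover $C^2\neq1$, because $\Psi_y$ is not proportional to $i\Psi$.

Finally, $\Psi_{1,1}$ lies in the fixed set of the anti-holomorphic isometry $(w_1,w_2)\mapsto(\bar w_2,\bar w_1)$ of the totally geodesic submanifold $M^2(\epsilon)$. So it is totally geodesic and it has $C\equiv0$. If $a>b$, then $0<C^2<1$ on $\partial\D$, and \eqref{eq:sigma12} shows that $\sigma\neq0$. In this case the leading term of $\Psi$ at the origin is a multiple of $(0,\bar z^{\,b},0,\dots,0)$, so $C$ tends to $-1$ there. This proves (3).
\end{proof}

\begin{remark}
Let $a\geq2$, and let $r$ decrease to the radius at which $\Lambda=a$. If $\epsilon=-1$, then $q\rightarrow0$ and $\Psi_{a,1}$ converges to a complex equatorial disk. If $\epsilon=1$, then $p\rightarrow0$ and $\Psi_{a,1}$ converges to an $a$-fold branched covering of a complex equatorial disk.
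\end{remark}

\section{Hopf differentials along the boundary}

Let $\Phi:\Sigma\rightarrow B$ be a free boundary minimal surface and $z$ a local conformal parameter. We extend $\langle\,,\rangle$ and $J$ complex linearly to the complexified tangent bundle, and we consider the differentials
\[
\Theta_3=\langle\bar\nabla_{\partial_z}\Phi_z,J\Phi_z\rangle\,(dz)^3,\qquad
\Theta_4=\langle\bar\nabla_{\partial_z}\Phi_z,\bar\nabla_{\partial_z}\Phi_z\rangle\,(dz)^4.
\]
As $\langle\Phi_z,\Phi_z\rangle=\langle\Phi_z,J\Phi_z\rangle=\langle\bar\nabla_{\partial_z}\Phi_z,\Phi_z\rangle=0$, they do not depend on the parameter. They are smooth on the whole of $\Sigma$. Outside the branch points the tangent component of $\bar\nabla_{\partial_z}\Phi_z$ is a multiple of $\Phi_z$, and so $\bar\nabla_{\partial_z}\Phi_z$ can be replaced by $\sigma(\partial_z,\partial_z)$ in both definitions. The next result is well known (see \cite{CW,EW}), and we include its short proof.

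\begin{proposition}\label{prop:holomorphic}
$\Theta_3$ is holomorphic. If $\Theta_3=0$, then $\Theta_4$ is holomorphic too.
\end{proposition}

\begin{proof}
Since $\bar\nabla_{\partial_{\bar z}}\Phi_z=0$, equation \eqref{eq:curvature} gives
\[
\bar\nabla_{\partial_{\bar z}}\bar\nabla_{\partial_z}\Phi_z
=\bar R(\Phi_{\bar z},\Phi_z)\Phi_z
=-\epsilon\langle\Phi_{\bar z},\Phi_z\rangle\Phi_z+3\epsilon\langle\Phi_{\bar z},J\Phi_z\rangle J\Phi_z.
\]
Writing $\Theta_j=\theta_j\,(dz)^j$, we obtain $(\theta_3)_{\bar z}=0$ and $(\theta_4)_{\bar z}=6\epsilon\langle\Phi_{\bar z},J\Phi_z\rangle\,\theta_3$.
\end{proof}

\begin{remark}\label{rm:n=2}
If $n=2$, then $\Theta_3=0$ implies $\Theta_4=0$. Indeed, where $C^2<1$ the equation $\Theta_3=0$ says that $\sigma(\partial_z,\partial_z)$ is orthogonal to the non-zero isotropic vector $\xi_1-i\xi_2$. As the normal bundle has rank two, $\sigma(\partial_z,\partial_z)$ is a multiple of this vector. On an open set where $C^2=1$, the vector $\bar\nabla_{\partial_z}\Phi_z$ lies in an eigenspace of $J$, and so it is also isotropic. Hence $\Theta_4$ vanishes on a dense set.
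\end{remark}

From now on, $'$ denotes the derivative with respect to the arc length of the boundary in the direction of $e_2$, and $\sigma_{jk}=\sigma(e_j,e_k)$.

\begin{lemma}\label{lm:boundary}
Let $z=x+iy$ be a conformal parameter such that $\Phi_x=\mu N$, with $\mu>0$, at a point of $\partial\Sigma$. Then, at that point,
\begin{align}
\Theta_3&=\frac{\mu^3}{4}\Bigl(-C'+i\bigl(\epsilon tC(1-C^2)-\langle\sigma_{11},\xi_2\rangle\bigr)\Bigr)(dz)^3,\label{eq:theta3}\\
\Theta_4&=\frac{\mu^4}{4}\Bigl(|\sigma_{11}|^2-t^2C^2(1-C^2)-2i\epsilon tCC'\Bigr)(dz)^4.\label{eq:theta4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma12}, $\langle\sigma_{12},\xi_2\rangle=0$ and $\langle\sigma_{12},\xi_1\rangle=-\epsilon tC(1-C^2)$. Differentiating $C=\langle Je_1,e_2\rangle$ and using that $\sigma_{22}=-\sigma_{11}$, we get
\[
C'=\langle J\sigma_{12},e_2\rangle+\langle Je_1,\sigma_{22}\rangle
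=-\langle\sigma_{12},\xi_2\rangle-\langle\sigma_{11},\xi_1\rangle
=-\langle\sigma_{11},\xi_1\rangle.
\]
In particular $\langle\sigma_{11},\sigma_{12}\rangle=\epsilon tCC'$. On the other hand, $\Phi_z=\frac{\mu}{2}(e_1-ie_2)$ and $\sigma(\partial_z,\partial_z)=\frac{\mu^2}{2}(\sigma_{11}-i\sigma_{12})$, so that
\[
\theta_3=\frac{\mu^3}{4}\langle\sigma_{11}-i\sigma_{12},\xi_1-i\xi_2\rangle,\qquad
\theta_4=\frac{\mu^4}{4}\langle\sigma_{11}-i\sigma_{12},\sigma_{11}-i\sigma_{12}\rangle.
\]
The lemma follows by expanding these two products.
\end{proof}

\section{Main results}

We begin with the surfaces on which both differentials vanish. No assumption on the topology is needed here.

\begin{theorem}\label{tm:vanishing}
Let $\Phi:\Sigma\rightarrow B\subset M^n(\epsilon)$ be a free boundary minimal surface. Then $\Theta_3=\Theta_4=0$ if and only if
\begin{equation}\label{eq:factorization}
\Phi=A\circ\Psi\circ\beta,
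\end{equation}
where $A\in\mathrm{U}(n)$, $\beta:\Sigma\rightarrow\Db$ is a non-constant holomorphic map with $\beta(\partial\Sigma)\subset\partial\D$, and $\Psi$ is
\begin{enumerate}[1.]
\item one of the complex equatorial disks $\Psi_\pm$ of Example~\ref{ex:complex}, or
\item one of the disks $\Psi_{a,b}$ of Example~\ref{ex:new}, with $(a,b)$ admissible.
\end{enumerate}
When $n=2$, the condition $\Theta_3=0$ alone is equivalent to \eqref{eq:factorization}.
\end{theorem}

\begin{proof}
Each disk $\Psi$ of the statement is equivariant with respect to the rotations of $\D$ and a circle of $\mathrm{U}(n)$. So its differentials are invariant under rotations. A holomorphic differential of positive degree on $\D$ with this property is zero. By Proposition~\ref{prop:holomorphic}, first $\Theta_3$ and then $\Theta_4$ vanish for $\Psi$, and hence for $A\circ\Psi\circ\beta$. The last assertion of the theorem is a consequence of the rest and of Remark~\ref{rm:n=2}.

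Suppose now that $\Theta_3=\Theta_4=0$. First we determine the boundary curve. Let $\gamma:\R\rightarrow\partial B\subset\C^n$ be the periodic curve which parametrizes by arc length the restriction of $\Phi$ to a component of $\partial\Sigma$, with $\gamma'=e_2$. By Lemma~\ref{lm:boundary}, $C$ is constant along $\gamma$ and
\[
\langle\sigma_{11},\xi_2\rangle=\epsilon tC(1-C^2),\qquad|\sigma_{11}|^2=t^2C^2(1-C^2).
\]
These two equations give $|\sigma_{11}-\epsilon tC\xi_2|^2=0$. So $\sigma_{22}=-\epsilon tC\xi_2$, and using \eqref{eq:sphere} we obtain
\[
\bar\nabla_{e_2}e_2=-\Bigl(\frac1t-\epsilon tC^2\Bigr)N-\epsilon tC(Je_2+CN)=-\frac1t\,N-\epsilon tC\,Je_2.
\]
On the other hand $(\gamma',\gamma)=it\rho_0C$ by \eqref{eq:sphere}, and then \eqref{eq:connection} gives $\bar\nabla_{e_2}e_2=\gamma''-2i\epsilon tC\gamma'$. Therefore $\gamma$ solves the linear equation with constant coefficients
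\[
\gamma''-i\epsilon tC\,\gamma'+\frac{\rho_0}{t^2}\,\gamma=0.
\]
Its solutions are
\[
\gamma(s)=e^{i\lambda_1s}v_1+e^{-i\lambda_2s}v_2,\qquad v_1,v_2\in\C^n,
\]
where $\lambda_1,\lambda_2>0$ are determined by $\lambda_1-\lambda_2=\epsilon tC$ and $\lambda_1\lambda_2=\rho_0/t^2$. As $(\gamma,\gamma)=t^2$, we have $(v_1,v_2)=0$.

If $v_2=0$ or $v_1=0$ then, up to an element of $\mathrm{U}(n)$, $\gamma(s)=\Psi_+(e^{i\lambda_1s})$ or $\gamma(s)=\Psi_-(e^{i\lambda_2s})$. If both vectors are non-zero, the periodicity of $\gamma$ implies that $\lambda_1=a\lambda$ and $\lambda_2=b\lambda$, for some $\lambda>0$ and coprime positive integers $a$ and $b$. The values of $(\gamma,\gamma)$ and $(\gamma',\gamma)$ give the linear system
\begin{equation}\label{eq:radii}
(v_1,v_1)+(v_2,v_2)=t^2,\qquad a(v_1,v_1)-b(v_2,v_2)=\epsilon\rho_0(a-b),
\end{equation}
whose solution is
\[
(v_1,v_1)=\frac{\epsilon(a\rho_0-b)}{a+b},\qquad(v_2,v_2)=\frac{\epsilon(b\rho_0-a)}{a+b}.
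\]
These numbers are positive, so $(a,b)$ satisfies \eqref{eq:admissible}. By \eqref{eq:boundary-values}, the numbers $u(0)^2$ and $v(0)^2$ associated to $\Psi_{a,b}$ also solve \eqref{eq:radii}. Hence, in all the cases, after composing $\Phi$ with an element of $\mathrm{U}(n)$ we have
\begin{equation}\label{eq:same-boundary}
\gamma(s)=\Psi(e^{i\lambda s}),\qquad\lambda>0,
\end{equation}
for one of the disks $\Psi$ of the statement.

Secondly, we compare the two surfaces near $\gamma(0)$. Both are immersed there, and along $\gamma$ they have the same tangent plane, spanned by $\gamma'$ and $N$. The formula defining $\Psi$ extends it to a neighborhood of $\Db$, and the extension is minimal by analyticity. We write both surfaces as graphs over their common tangent plane at $\gamma(0)$, in real affine coordinates of $\C^n$. The extension of $\Psi$ is the graph of a function $f_0$ defined on a full neighborhood of the origin. The surface $\Phi$ is the graph of a function $f$ defined on one side of the projection of $\gamma$, and $f=f_0$ and $df=df_0$ along this projection.

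Both functions solve the minimal surface system. It has the form $g^{jk}\partial_j\partial_kf=h$, where the induced metric $g_{jk}$ and the vector $h$ are smooth functions of the point, of $f$ and of $df$. Hence the difference $\phi=f-f_0$ satisfies
\[
|g_0^{jk}\partial_j\partial_k\phi|\leq c\,(|\phi|+|d\phi|),
\]
where $g_0$ is the metric of the graph of $f_0$ and $c$ is a constant. In particular the second derivatives of $\phi$ also vanish along the projection of $\gamma$. So the extension of $\phi$ by zero is of class $\mathcal{C}^2$ and satisfies the same inequality. The unique continuation theorem of Aronszajn \cite{A} says that a vector valued solution of such an inequality on a connected open set is zero if it vanishes on an open subset. Thus $f=f_0$. The points near $\partial\D$ which lie outside $\Db$ are mapped by $\Psi$ outside $B$. So $\Phi$ maps into $\Psi(\D)$ the interior points of $\Sigma$ near the boundary point under consideration.

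Finally we propagate this inclusion. Being harmonic, $\Phi$ is real analytic in the interior of $\Sigma$. At a point of $\Phi^{-1}(o)$, the first non-zero term of its Taylor expansion is harmonic and weakly conformal, and so its Euclidean norm is a positive multiple of $|z|^k$ for some $k$. Hence $\Phi^{-1}(o)$ is finite, and
\[
\Sigma^*=\Sigma\setminus\bigl(\partial\Sigma\cup\Phi^{-1}(o)\bigr)
\]
is connected. The set $\Psi(\D\setminus\{0\})$ is a closed real analytic submanifold of $B\setminus(\partial B\cup\{o\})$. This is clear for $\Psi_\pm$, and it follows from Proposition~\ref{prop:examples} for $\Psi_{a,b}$. Its inverse image under $\Phi$ is then a closed real analytic subset of $\Sigma^*$ with non-empty interior, and so it is the whole of $\Sigma^*$. By continuity, $\Phi(\Sigma)\subset\Psi(\Db)$.

As $\Psi$ is a homeomorphism onto its image, $\beta=\Psi^{-1}\circ\Phi:\Sigma\rightarrow\Db$ is continuous, and it maps $\partial\Sigma$ into $\partial\D$. Outside $\Phi^{-1}(o)$ it is smooth and weakly conformal, and it is real analytic on $\Sigma^*$. At the points corresponding to $\gamma$ it sends the outer normal to an outer normal and, by \eqref{eq:same-boundary}, the positive tangent to a positive tangent. So $\beta$ is holomorphic near these points, and on $\Sigma^*$ by analyticity. The points of $\Phi^{-1}(o)$ are removable singularities, and the proof is complete.
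\end{proof}

For disks, the vanishing of the differentials can be read on the boundary curve. We say that a continuous function on the circle \emph{changes sign at least six times} if it takes alternately positive and negative values at six cyclically ordered points. Otherwise we say that it \emph{changes sign at most four times}.

\begin{theorem}\label{tm:disks}
Let $\Phi:\Db\rightarrow B\subset M^n(\epsilon)$ be a free boundary minimal disk. The following assertions are equivalent.
\begin{enumerate}[1.]
\item The K\"ahler function $C$ is constant along $\partial\D$.
\item Its derivative $C'$ along $\partial\D$ changes sign at most four times.
\item $\Theta_3=0$.
\item $\Phi=A\circ\Psi\circ\beta$, where $A\in\mathrm{U}(n)$, $\beta$ is a non-constant finite Blaschke product, and $\Psi$ is $\Psi_+$, $\Psi_-$ or $\Psi_{a,b}$ with $(a,b)$ admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
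It is clear that (1) implies (2), and (4) implies (1) by Proposition~\ref{prop:examples}. For the other two implications we write $\Theta_j=\theta_j(z)(dz)^j$ in the standard parameter of $\D$. Lemma~\ref{lm:boundary} applies along $\partial\D$ to the local parameter $\log z$, in which the coefficient of $\Theta_j$ is $z^j\theta_j$.

Assume (2). The function $z^3\theta_3$ is holomorphic and it vanishes to order at least three at the origin. So the restriction $\varphi$ of its real part to $\partial\D$ is orthogonal to all the trigonometric polynomials of degree at most two. By \eqref{eq:theta3} we have $\varphi=-\mu^3C'/4$, and hence $\varphi$ changes sign at most four times. Now we use the classical argument of Sturm and Hurwitz. There is a non-zero trigonometric polynomial $T$ of degree at most two with $T\varphi\geq0$. As $\int_{\partial\D}T\varphi=0$ and $T$ has finitely many zeroes, $\varphi=0$. So $z^3\theta_3$ is a constant, which is zero, and we get (3).

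Assume (3). Then $C'=0$ by \eqref{eq:theta3}. The function $z^4\theta_4$ is holomorphic by Proposition~\ref{prop:holomorphic}, and it is real on $\partial\D$ by \eqref{eq:theta4}. So it is constant, and it vanishes at the origin. Hence $\Theta_4=0$, and Theorem~\ref{tm:vanishing} applies. A holomorphic function on $\D$ which is continuous on $\Db$ and has modulus one on $\partial\D$ is a finite Blaschke product. This gives (4).
\end{proof}

We can now state the answer to the question of \cite{M}. The inequality $\Lambda>2$ below means $r>\pi/4$ in $\CP^n$ and $r>\log(1+\sqrt2)$ in $\CH^n$.

\begin{corollary}\label{cor:answer}
Let $B$ be a geodesic ball of $M^n(\epsilon)$, $n\geq2$.
\begin{enumerate}[1.]
\item $B$ contains infinitely many non-congruent injective free boundary minimal disks which are not totally geodesic.
\item $B$ contains an immersed free boundary minimal disk which is not totally geodesic and has constant K\"ahler angle along the boundary if and only if $\Lambda>2$. Up to congruences and reparametrizations, these disks are
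\[
\Psi_{a,1},\qquad 2\leq a<\Lambda.
\]
They are smoothly embedded and pairwise non-congruent.
\end{enumerate}
\end{corollary}

\begin{proof}
As $\Lambda>1$, the pair $(b+1,b)$ is admissible for every large $b$. By Proposition~\ref{prop:examples}, the corresponding disks are injective, they are not totally geodesic, and their boundaries have different lengths. This proves (1).

A disk as in (2) has the form $A\circ\Psi_{a,b}\circ\beta$ with $a\neq b$, by Theorem~\ref{tm:disks}. Since it is an immersion, $\beta$ has no critical points in $\D$, and so it is an automorphism of $\D$. Then $\min\{a,b\}=1$ by Proposition~\ref{prop:examples}. Reversing the orientation if necessary, we can take $b=1$, and then $2\leq a<\Lambda$. The converse and the remaining assertions follow from Proposition~\ref{prop:examples}.
\end{proof}

Uniqueness is recovered when the boundary is Legendrian. For disks, the next result extends those of \cite{M} to every dimension, and its first part assumes nothing about the K\"ahler angle at the interior points.

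\begin{corollary}\label{cor:legendrian}
Let $\Phi$ be a free boundary minimal disk of a geodesic ball of $M^n(\epsilon)$.
\begin{enumerate}[1.]
\item If the boundary curve is Legendrian, then $\Phi$ is congruent to a branched covering of the totally real and totally geodesic disk $\Psi_{1,1}$.
\item If the K\"ahler function is constant on the whole disk, then $\Phi$ is totally geodesic and the constant is $0$, $1$ or $-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Theorem~\ref{tm:disks} gives $\Phi=A\circ\Psi\circ\beta$, and $\beta$ is onto. By Proposition~\ref{prop:examples}, the only $\Psi$ with $C=0$ along the boundary is $\Psi_{1,1}$, and the only ones with constant $C$ are $\Psi_{1,1}$ and $\Psi_\pm$.
\end{proof}

In the last result, free boundary minimal disks are defined as in section 2, so that interior branch points are allowed.

\begin{corollary}\label{cor:rank-one}
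Let $M$ be a Riemannian symmetric space of rank one and dimension at least three. Let $B\subset M$ be a geodesic ball whose radius is less than the injectivity radius. Then all the free boundary minimal disks of $B$ are totally geodesic if and only if $M$ has constant sectional curvature.
\end{corollary}

\begin{proof}
If the curvature is constant, this is the theorem of Fraser and Schoen \cite[Theorem 2.2]{FS} quoted in the introduction. Otherwise $M$ is a projective or hyperbolic space, of dimension at least two, over the complex numbers, the quaternions or the octonions. After scaling the metric, $M$ contains a totally geodesic copy of $M^2(\epsilon)$ through the center of $B$. It cuts $B$ in a geodesic ball of $M^2(\epsilon)$, and the two balls have the same outer normal at their common boundary points. So the disks of Corollary~\ref{cor:answer} are free boundary minimal disks of $B$, and they are not totally geodesic.
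\end{proof}

\end{document}
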